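\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\var}{Var}

\begin{document}

\title{On the size of Large-Average Submatrices in a Gaussian Random Matrix:
a Short Proof of Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest square submatrix of an $n\times n$ Gaussian random matrix whose
average is at least a fixed positive constant. Sun and Nobel showed that its size
eventually lies, almost surely, in an explicit interval of bounded width. We give a short,
self-contained proof of their theorem. Every term of the variance is bounded by the same
inequality, which comes from completing a square, so that no division into small and large
overlaps is needed. The same argument narrows the interval to two consecutive integers.
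\end{abstract}

\section{Introduction}

Submatrices with a large average are a common target of biclustering methods
\cite{SWPN}. To judge whether such a submatrix is significant, one needs to know how large
a submatrix with the same average would occur in pure noise. For an $n\times n$ matrix of
independent standard normal entries and a threshold $\tau>0$, Sun and Nobel \cite{SN}
answered this question up to an additive constant. With probability one, the largest square
submatrix with average at least $\tau$ has side
\[
4\tau^{-2}\bigl(\ln n-\ln\ln n\bigr)+O(1),
\]
and the bounded term lies between explicit limits.

This paper gives a short proof of their theorem, with narrower limits. Beyond the
inequalities of Markov and Chebyshev and the Borel--Cantelli lemma, we use only Stirling's
formula and the usual bounds on the normal tail.

\subsection{The Second Moment}

The difficult half of the theorem is the lower bound. It requires control of a sum over
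the possible overlaps of two $k\times k$ submatrices. In \cite{SN} the terms of this sum
are obtained from an integral that is estimated in several regimes, and they are then
bounded by different arguments for small and for large overlaps.

We treat all terms at once. Suppose that two submatrices share $j$ of their $2k$ rows and
columns, and let $d=2k-j$. Once the leading terms have cancelled, the number of ways to
choose the overlap adds at most a multiple of $(j/k)\,d\ln k$ to the exponent, while the
Gaussian tail subtracts a multiple of $(j/k)\,d^2$. The factor $j/k$ is common to both. What
remains is a quadratic in $d$, and its maximum is only of order $\ln^2k$.

\subsection{Overview}

Section \ref{RES} states the results and compares them with earlier work. Section \ref{PLP}
locates the size threshold and proves the two moment bounds. Section \ref{PT} deduces the
theorem.

\section{Thresholds and Bounds for Large Average Submatrices}
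\label{RES}

Fix $\tau>0$. Let $\{w_{i,j}:i,j\ge1\}$ be independent ${\cal N}(0,1)$ random variables,
and put $W_n=(w_{i,j})_{1\le i,j\le n}$. A $k\times k$ submatrix $U$ of $W_n$ is specified
by any $k$ rows and any $k$ columns. We write $F(U)$ for the average of its entries, so
that $kF(U)$ is standard normal.

\vskip.1in
\noindent
{\bf Definition:} Let $\Gamma_k(n)$ count the $k\times k$ submatrices $U$ of $W_n$ with
$F(U)\ge\tau$. Let $K_\tau(W_n)$ be the largest $k$ with $\Gamma_k(n)\ge1$, or zero if
there is no such $k$.

\vskip.1in

The threshold $s(n,\tau)$ of \cite{SN} is a root of the equation
\begin{equation}
\label{phi}
\phi_{n,\tau}(s)\ :=\ (2\pi)^{-\frac12}\,n^{n+\frac12}\,s^{-s-\frac12}\,
(n-s)^{-(n-s)-\frac12}\,e^{-\tau^2s^2/4}\ =\ 1 .
\end{equation}
We take it in $(0,n-1]$. (As $\phi_{n,\tau}(s)\to\infty$ when $s\uparrow n$, there is also
a root in $(n-1,n)$ for large $n$. The expansion of $s(n,\tau)$ given in \cite{SN} shows
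that this root is not the intended one.) It is easier to work with the increasing function
\[
\nu(x)\ =\ \frac{x}{e}\,e^{\tau^2x/4},\qquad x>0,
\]
and with the number $\sigma_n$ defined by $\nu(\sigma_n)=n$. The two thresholds agree in
the limit.

\begin{lem}
\label{root}
For large $n$, equation (\ref{phi}) has a root in $(0,n-1]$. Any choice $s(n,\tau)$ of
such a root satisfies
\[
s(n,\tau)\ =\ \sigma_n+o(1)\ =\ \frac{4}{\tau^2}\ln n
-\frac{4}{\tau^2}\ln\Bigl(\frac{4}{\tau^2}\ln n\Bigr)+\frac{4}{\tau^2}+o(1).
\]
\end{lem}

Whether $W_n$ has a $k\times k$ submatrix with average at least $\tau$ is governed by the
single quantity
\[
\Delta(n,k)\ =\ \ln\binom nk-\frac{\tau^2k^2}{4}.
\]

\begin{prop}
\label{moments}
Let $1\le k\le n$.
\begin{enumerate}
\item[(a)] $P(\Gamma_k(n)\ge1)\le e^{2\Delta(n,k)}$.
\item[(b)] If $\tau k\ge3$ and $\Delta(n,k)\ge200\,\tau^{-2}\ln^2(2k)+3\ln(2k)$, then
$P(\Gamma_k(n)=0)\le\tau^2k^{-2}$.
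\end{enumerate}
\end{prop}

Moving $k$ a fixed distance away from $\sigma_n$ makes $|\Delta(n,k)|$ of order $k$, which
is far more than the proposition requires. This leads to the main result.

\begin{thm}
\label{main}
Fix $\tau>0$ and $\epsilon>0$. Almost surely, for all sufficiently large $n$,
\begin{equation}
\label{sharp}
s(n,\tau)-1-\epsilon\ <\ K_\tau(W_n)\ <\ s(n,\tau)+\epsilon .
\end{equation}
In particular, almost surely, for all sufficiently large $n$,
\begin{equation}
\label{SNbound}
s(n,\tau)-\frac{4}{\tau^2}-\frac{12\ln2}{\tau^2}-4\ \le\ K_\tau(W_n)\ \le\ s(n,\tau)+2 .
\end{equation}
\end{thm}

The bounds (\ref{SNbound}) are Theorem 1 of Sun and Nobel \cite{SN}. For $\epsilon\le1/2$,
the bounds (\ref{sharp}) leave at most two values for $K_\tau(W_n)$. This refinement is
not new: Bhamidi, Dey and Nobel \cite{BDN} proved two-point concentration in probability,
and remarked that their estimates give an almost sure version. Their study of the maximal
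average rests on a Gaussian comparison lemma, bivariate tail bounds and a separate
combinatorial estimate. Our contribution is the proof. For algorithms and for tensor
versions of the problem, see \cite{GL,HK}.

Several ingredients come from earlier work. The use of two moments, with Borel--Cantelli
applied along the size $k$, goes back to the work of Matula \cite{Mat} and of Bollob\'as
and Erd\H{o}s \cite{BE} on cliques, and is also the plan of \cite{SN}. Balister et al.\
\cite{BBSV} obtained a window like (\ref{sharp}) for dense subgraphs, again treating small
and large overlaps separately. The pair estimate (\ref{pair}) below is standard. Its
exponent is that of Berman's inequality \cite{Ber}, and it also appears in \cite{SN,BDN}.
Niles-Weed and Zadik \cite{NZ} compare this exponent with the overlap distribution, to
leading order, in sparse tensor estimation. Passing from the row and column overlaps to
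their sum is a step in \cite{SN}. What shortens the proof here is the pair of inequalities
(\ref{count}) and (\ref{corr}), which hold for every overlap and share the factor $j/k$.

\section{Proof of Lemma \ref{root} and Proposition \ref{moments}}
\label{PLP}

\noindent
{\bf Proof of Lemma \ref{root}:}
For $0<s\le1$, the inequality $n^{2s}\ge2s\ln n$ gives
\[
\phi_{n,\tau}(s)\ \ge\ n^s(2\pi s)^{-1/2}e^{-\tau^2/4}\ \ge\ (\pi^{-1}\ln n)^{1/2}e^{-\tau^2/4},
\]
so there is no root in $(0,1]$ when $n$ is large. For $1\le s\le n-1$, taking logarithms
gives
\[
\frac{\ln\phi_{n,\tau}(s)}{s}=\ln\nu(\sigma_n)-\ln\nu(s)+R,
\qquad
R=\frac{n-s+\frac12}{s}\ln\frac{n}{n-s}-1-\frac{\ln2\pi s}{2s}.
\]
Since $\frac sn\le\ln\frac n{n-s}\le\frac s{n-s}$, we have
\begin{equation}
\label{rem}
|R|\ \le\ \frac sn+\frac1{2(n-s)}+\frac{\ln2\pi s}{2s}\ \le\ 3 .
\end{equation}
Now $\sigma_n\sim4\tau^{-2}\ln n$, and the slope of $\ln\nu$ exceeds $\tau^2/4$. Hence
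$\ln\phi_{n,\tau}$ changes sign between the points $\sigma_n\pm12\tau^{-2}$, and every root
satisfies $|s-\sigma_n|\le4\tau^{-2}|R|$. Such a root is of order $\ln n$, so (\ref{rem})
shows that $R=o(1)$ there. The expansion follows on substituting
$\sigma_n\sim4\tau^{-2}\ln n$ into the right side of
$\sigma_n=4\tau^{-2}(\ln n-\ln\sigma_n+1)$. \qed

\vskip.2in

\noindent
{\bf Proof of Proposition \ref{moments}:}
Write $t=\tau k$, $N=\binom nk$, $L=\ln(2k)$ and $\Delta=\Delta(n,k)$. A standard normal
variable $Z$ satisfies $P(Z\ge u)\le e^{-u^2/2}$ for $u\ge0$, and
$P(Z\ge u)\ge(3u)^{-1}e^{-u^2/2}$ for $u\ge3$. Part (a) is Markov's inequality, because
\[
E\,\Gamma_k(n)\ =\ N^2\,P(Z\ge t)\ \le\ e^{2\Delta}.
\]

For part (b), let $U$ and $V$ be $k\times k$ submatrices sharing $r$ rows and $l$ columns.
The standard normal variables $kF(U)$ and $kF(V)$ have correlation $\rho=rl/k^2$, and are
independent if $rl=0$. Their sum is normal with variance $2(1+\rho)$, so
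\begin{equation}
\label{pair}
P\bigl(F(U)\ge\tau,\ F(V)\ge\tau\bigr)\ \le\ P\bigl(kF(U)+kF(V)\ge2t\bigr)\ \le\ e^{-t^2/(1+\rho)} .
\end{equation}
The proportion of ordered pairs $(U,V)$ with this overlap is $p_rp_l$, where
$p_r=\binom kr\binom{n-k}{k-r}/N$. Independent pairs contribute nothing to the variance.
Chebyshev's inequality, (\ref{pair}) and the lower bound on $P(Z\ge t)$ therefore give
\begin{equation}
\label{cheb}
P(\Gamma_k(n)=0)\ \le\ \frac{\var\Gamma_k(n)}{(E\,\Gamma_k(n))^2}
\ \le\ 9t^2\sum_{r,l=1}^k p_r\,p_l\,\exp\Bigl\{\frac{t^2\rho}{1+\rho}\Bigr\}.
\end{equation}

Fix $1\le r,l\le k$, and put $j=r+l$ and $d=2k-j$. The number $\binom nr^{1/r}$ is the
geometric mean of the first $r$ terms of the decreasing sequence
$\frac n1,\frac{n-1}2,\frac{n-2}3,\ldots$, so $\binom nr\ge N^{r/k}$. Thus
\[
p_r\ \le\ \binom kr\binom{n-r}{k-r}\Big/\binom nk
\ =\ \binom kr^2\Big/\binom nr\ \le\ \binom kr^2N^{-r/k}.
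\]
Moreover $\binom kr\binom kl\le\binom{2k}j\le(2k)^{\min(j,d)}\le(2k)^{jd/k}$, since
$\max(j,d)\ge k$. It follows that
\begin{equation}
\label{count}
p_r\,p_l\ \le\ \exp\Bigl\{\frac jk\bigl(2dL-\ln N\bigr)\Bigr\}.
\end{equation}
Next, $\rho\le j^2/(4k^2)$ and $j\le2k$, so
\begin{equation}
\label{corr}
\frac{t^2\rho}{1+\rho}\ \le\ \frac{\tau^2k^2j^2}{4k^2+j^2}
\ =\ \frac{\tau^2kj}{4}\Bigl(1-\frac{d^2}{4k^2+j^2}\Bigr)
\ \le\ \frac jk\Bigl(\frac{\tau^2k^2}{4}-\frac{\tau^2d^2}{32}\Bigr).
\end{equation}

By (\ref{count}) and (\ref{corr}), the $(r,l)$ term of the sum in (\ref{cheb}) is at most
$e^{-jQ/k}$, where
\[
Q\ =\ \Delta-2dL+\frac{\tau^2d^2}{32}
\ =\ \Bigl(\Delta-\frac{200L^2}{\tau^2}\Bigr)+3dL+\frac{\tau^2}{32}\Bigl(d-\frac{80L}{\tau^2}\Bigr)^2
\ \ge\ 3(d+1)L .
\]
The last step uses the hypothesis on $\Delta$. As $j(d+1)\ge j+d=2k$, every term is at most
$e^{-6L}=(2k)^{-6}$. There are $k^2$ terms, so the right side of (\ref{cheb}) is at most
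$9\tau^2k^4(2k)^{-6}\le\tau^2k^{-2}$. \qed

\section{Proof of Theorem \ref{main}}
\label{PT}

Let $\delta=\epsilon/2$, and for large $k$ put
\[
n_k^-=\lfloor\nu(k-\delta)\rfloor,\qquad n_k^+=\lceil\nu(k+\delta)\rceil .
\]
Both sequences grow exponentially in $k$. For $n=n_k^\pm$, the bounds
$(n-k)^k/k!\le\binom nk\le n^k/k!$ and Stirling's formula therefore give
$\ln\binom nk=k\ln(en/k)+o(k)$. By the definition of $\nu$, this says that
\[
\Delta(n_k^\pm,k)\ =\ \pm\frac{\delta\tau^2k}{4}+o(k).
\]
By Proposition \ref{moments}, the probabilities $P(\Gamma_k(n_k^-)\ge1)$ and
$P(\Gamma_k(n_k^+)=0)$ are both summable in $k$. So there is almost surely a $k_0$ such that
\[
\Gamma_k(n_k^-)=0\quad\mbox{and}\quad\Gamma_k(n_k^+)\ge1\qquad\mbox{for all }k\ge k_0 .
\]

The matrices $W_n$ are nested, so $\Gamma_k(n)$ is nondecreasing in $n$. Let $n$ be large
enough that $\lfloor\sigma_n-\delta\rfloor\ge k_0$. Every $k\ge\sigma_n+\delta$ has
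$n\le n_k^-$, and hence $\Gamma_k(n)=0$. The integer $k=\lfloor\sigma_n-\delta\rfloor$ has
$n\ge n_k^+$, and hence $\Gamma_k(n)\ge1$. Therefore
\[
\sigma_n-1-\delta\ <\ K_\tau(W_n)\ <\ \sigma_n+\delta .
\]
Lemma \ref{root} gives $|\sigma_n-s(n,\tau)|<\delta$ for large $n$, which proves
(\ref{sharp}). Taking $\epsilon=1$ gives (\ref{SNbound}). \qed

\end{document}
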